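\documentclass[reprint,amsmath,amssymb,aps]{revtex4}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\begin{document}

\title{Spontaneous Scalarization of Charged Gauss-Bonnet Black Holes:
Analytic Treatment Beyond the Test-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar field coupled quadratically to the Gauss-Bonnet invariant gives hairy black holes when the coupling $\gamma$ lies in one of a sequence of bands. Hod and Jiang explained why the test-field edges of these bands are asymptotically equally spaced in $\sqrt{|\gamma|}$. In this paper we treat the full field equations. For every subextremal charge except the critical one, and each sign of $\gamma$ that supports scalar clouds, we prove that backreacting black holes with $n-1$ nodes exist for all large $n$, over a range of rescaled horizon amplitudes that does not depend on $n$. We derive their quantization condition with an error that vanishes as $n\to\infty$. Below the critical charge it covers every amplitude between zero and the horizon regularity bound. The equal spacing survives at each amplitude, but when the field oscillates down to the horizon the levels are shifted by a multiple of $\ln n$. In all cases the bands widen without bound and eventually overlap. Hairy black holes therefore exist for all sufficiently large $|\gamma|$, and their number tends to infinity. In the test-field limit we correct the phase $n-1/4$ to $n-3/8$. We compare these results with published numerical data.
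\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave observations \cite{LIGO} have made black hole hair a testable question. No-hair theorems exclude a static, minimally coupled scalar field \cite{nohair}, but they fail when the field is coupled to the Gauss-Bonnet invariant $\G$. If the coupling is quadratic at small field, the black holes of general relativity remain solutions and hairy ones branch off from them \cite{DY,Silva,ABK}. This is the black hole version of the spontaneous scalarization of neutron stars \cite{DEF}.

For the coupling $\gamma\phi^2\G$, Silva {\it et al.} \cite{Silva} found numerically that the hairy solutions occupy narrow, separated bands of $\gamma$, one for each number of nodes. Brihaye and Hartmann \cite{BH} added electric charge and found that negative $\gamma$ also gives hair above a critical charge. One edge of each band is an eigenvalue of the test-field equation. Using the WKB method, Hod \cite{Hod} showed for the Schwarzschild black hole that the square roots of these eigenvalues become equally spaced. Jiang \cite{Jiang} extended this law to the Reissner-Nordstr\"om (RN) black hole and to both signs of $\gamma$. Later analytic work has dealt with massive fields \cite{massive} and near-critical charges \cite{Hod23}. All of it concerns test fields. To our knowledge, the interior of the bands has been studied only numerically for the first few bands \cite{Silva,BH,MI}, or by an expansion about the lowest bifurcation point \cite{Parida}.

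In this paper we extend the spectrum of \cite{Hod,Jiang} to the backreacting solutions. When the field oscillates down to the horizon, the result has the form
\[
I\sqrt{|\gamma|}+\tfrac14\J(a)\ln|\gamma|+{\rm const}=n\pi+o(1).
\]
Here $I$ is the usual WKB integral, $a$ is proportional to $|\gamma|$ times the horizon value of the field, and $\J(a)>0$. The logarithm makes the bands grow until the gaps between them close. Our tools are classical: Liouville-Green asymptotics \cite{Olver}, averaging \cite{BM} and Wa\.zewski's shooting argument \cite{Hartman}. Logarithmic phases caused by a cubic term are also familiar from other nonlinear wave problems \cite{AS}.

Section~\ref{model} sets up the field equations. Section~\ref{method} constructs the solutions and derives the quantization conditions, which are stated in Sec.~\ref{results}. Section~\ref{data} compares them with numerical data, and Sec.~\ref{end} concludes.

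\section{Description of the model}\label{model}

We use the action and units ($8\pi G=1$) of \cite{BH,Jiang},
\begin{equation}
\int d^4x\sqrt{-g}\Big[\frac R2+\gamma\phi^2\G-\partial_\mu\phi\,\partial^\mu\phi-\frac14F_{\mu\nu}F^{\mu\nu}\Big].
\end{equation}
We fix the horizon radius $r_h=1$ and the charge $0\le Q<\sqrt2$, and write
\[
q=Q^2/2,\qquad c=1-q,\qquad \lambda=\sqrt{|\gamma|},\qquad f=\gamma\phi^2 .
\]
For $ds^2=-h^2dt^2+b^2d\ell^2+r^2d\Omega^2$, eliminating the Maxwell field leaves the Lagrangian
\[
bh\Big(1-\frac q{r^2}\Big)+\frac{h\dot r^2+2r\dot r\dot h-hr^2\dot\phi^2+8\dot f\dot h}{b}-\frac{8\dot f\dot h\dot r^2}{b^3},
\]
where a dot means $d/d\ell$. After varying we set $b=1$, so that $\ell$ is the proper distance from the horizon. With $u=\dot r$, $H=\dot h/h$ and $p=ru+4\dot f(1-u^2)$, the equations are
\begin{align}
&2H\,[\,ru+4\dot f(1-3u^2)\,]=1-q/r^2-u^2+r^2\dot\phi^2,\label{C}\\
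&2\dot p=1-q/r^2+u^2-r^2\dot\phi^2,\label{M}\\
&(r-8u\dot f)\,\ddot h/h=q/r^3-r\dot\phi^2-Hu(1-8\ddot f)-\dot u(1-8H\dot f),\label{R}\\
&\ddot\phi+(H+2u/r)\dot\phi+\gamma\G\phi=0,\qquad
\G=\frac8{r^2}\big[2Hu\dot u-(1-u^2)\,\ddot h/h\big].\label{S}
\end{align}
We use (\ref{C}) and (\ref{R}) to eliminate $H$ and $\ddot h/h$. Then (\ref{M}) and (\ref{S}) form a closed system for $r$ and $\phi$. This is consistent. Let $Z$ be the difference between $\dot H+H^2$ and the value of $\ddot h/h$ assigned by (\ref{R}). The Noether identity for reparametrizations of $\ell$ gives $Z\,[ru+4\dot f(1-3u^2)]=0$, and the bracket never vanishes for $\ell>0$ on the solutions below.

By a hairy black hole we mean a smooth, asymptotically flat solution with $\phi\not\equiv0$ and $\phi(\infty)=0$, for which $r$, $\phi$ and $h/\ell$ are even analytic functions at $\ell=0$. We do not require $r$ to be monotonic, although it is so for our solutions of small amplitude.

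The RN solution has $h^2=u^2=N$ and $\G=\G_0$, where
\begin{equation}
N=\Big(1-\frac1r\Big)\Big(1-\frac qr\Big),\qquad
\G_0=\frac{12(1+q)^2r^2-48q(1+q)r+40q^2}{r^8}.
\end{equation}
From now on $N$ and $\G_0$ always denote these functions of $r$. We also define
\begin{equation}
\Delta=r^2N,\qquad k=\sqrt{|\G_0|/N},\qquad B=\frac{32}{r^4}(1-N)(1-N+2rN').
\end{equation}
For $r\ge1$ we have $1-N\asymp r^{-1}$ and $N'\asymp r^{-2}$, so $B>0$. The horizon values of $\G_0$ and $B$ are $\G_h=4(3-6q+q^2)$ and $B_h=32(3-2q)$.

For $Q>\tilde Q=\sqrt{2(3-\sqrt6)}$, the function $\G_0$ has one simple zero $r_0>1$ and is negative between the horizon and $r_0$ \cite{BH}. As in \cite{Jiang} there are three cases, each with an allowed interval $(r_-,r_+)$ where $\gamma\G_0>0$:
\begin{itemize}
\item[(i)] $Q<\tilde Q$ and $\gamma>0$, with $(r_-,r_+)=(1,\infty)$;
\item[(ii)] $Q>\tilde Q$ and $\gamma>0$, with $(r_-,r_+)=(r_0,\infty)$;
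\item[(iii)] $Q>\tilde Q$ and $\gamma<0$, with $(r_-,r_+)=(1,r_0)$.
\end{itemize}
Let $\xi(r)=\int_{r_-}^rk\,dr$ and $I=\xi(r_+)$. We label solutions by an amplitude $a$, defined through the horizon value $\phi_h>0$ by
\begin{equation}\label{amp}
\sqrt{2B_h}\,|\gamma|\phi_h=
\begin{cases}a&\text{in cases (i), (iii)},\\ a\,e^{-\lambda\tilde I}&\text{in case (ii)},\end{cases}
\qquad \tilde I=\int_1^{r_0}k\,dr .
\end{equation}
Finally, put
\begin{equation}
m=\frac{768\,\G_h}{B_h^2}=1-\frac{6q+q^2}{(3-2q)^2}.
\end{equation}
Then $0<m\le1$ in case (i) and $-6<m<0$ in case (iii). We call $a$ {\it admissible} if $a<a_c\equiv(1+\sqrt m)^{-1/2}$ in case (i), if $a$ is any positive number in case (ii), and if $a\le1/2$ in case (iii).

\section{Analytic method}\label{method}

Fix $Q\ne\tilde Q$ and an admissible $a_*$. All estimates are for $\lambda\to\infty$ and are uniform in $0<a\le a_*$. The letter $K$ denotes constants that depend only on $Q$ and $a_*$.

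\subsection{The horizon layer}

Set $z=\lambda|\G_h|^{1/2}\ell$ and $U=\sqrt{2B_h}\,\lambda^2\phi$. In this subsection a prime means $d/dz$. We begin with cases (i) and (iii), where $U(0)=a$ and
\[
\dot f/\ell=\frac{\G_h}{B_h}\frac{UU'}z,\qquad \ddot f=\frac{\G_h}{B_h}(UU')'.
\]
Suppose that $U$, $U'$ and $U'/z$ are bounded and $\ell$ is small. Integrating (\ref{M}) and using (\ref{C}) shows that
\begin{equation}\label{small}
r-1,\quad u^2,\quad u\dot f,\quad \dot\phi^2,\quad p/\ell-c/2,\quad \ell H-1
\quad\text{are all}\quad O(\ell^2+\lambda^{-2}).
\end{equation}
If these quantities are dropped, then $Hu=c/2-4\dot f/\ell$ and $\dot u=c/2-4\ddot f$. Equations (\ref{R}) and (\ref{S}) then give
\[
\G=\G_h-B_h(\dot f/\ell+\ddot f)+768\,\dot f\ddot f/\ell ,
\]
and the scalar equation becomes
\begin{equation}\label{layer}
zP\,U''+(1-U^2)U'+zU(1-U'^2)+mU^2U'^3=0,\qquad P=1-U^2+\frac{mU^3U'}{z}.
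\end{equation}
At $z=0$ this requires $ma^3U''(0)^2+2(1-a^2)U''(0)+a=0$. We take the root that is continuous at $a=0$, for which
\begin{equation}\label{root}
P(0)=\sqrt{(1-a^2)^2-ma^4}.
\end{equation}
The radicand is the discriminant $\Delta_2$ of \cite{BH}. Thus $a<a_c$ is exactly the known horizon regularity bound.

{\it Local existence.} Let $V=U/U(0)$ and $Y=(V,\,V'/z,\,\lambda^2(r-1),\,p/\ell)$. The exact equations take the form $zY'=\mathcal F(z,Y)$. Near the horizon data, $\mathcal F$ is even in $z$ and analytic in $z$, $Y$, $U(0)^2$ and $\lambda^{-2}$. At $z=0$ the quantities (\ref{small}) vanish, so (\ref{root}) is exact, and $\partial\mathcal F/\partial Y$ has eigenvalues $0,0,-1,-2$. The Briot-Bouquet theorem \cite{IKSY} states that if $\mathcal F(0,Y_0)=0$ and no eigenvalue is a positive integer, there is a unique analytic solution with $Y(0)=Y_0$. This solution is even in $z$ and analytic in the parameters. It gives a regular horizon, and at $\lambda^{-2}=0$ it solves (\ref{layer}).

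{\it Global existence for (\ref{layer}).} Define
\[
E=\tfrac12U^2+\tfrac16(1-U^2+2P)U'^2 .
\]
Equation (\ref{layer}) gives
\begin{equation}
E'=-\frac{U'^2}{3z}\,[\,2(1-U^2)+P\,].
\end{equation}
As long as $P>0$, we therefore have $E\le a^2/2$, and hence $U^2\le a^2$ and $U'^2\le3a^2$. It remains to keep $P$ away from zero.

In case (i), on any compact interval of $z>0$, Eq.~(\ref{layer}) gives
\[
zPP'=(1-U^2)^2-mU^4+mU^2U'^2+O(P)\ \ge\ P(0)^2+O(P).
\]
So $P$ increases whenever it is small enough.

In case (iii), $U$ decreases until its first zero, because $U''<0$ at any critical point with $U>0$. Up to that zero $P\ge1-U^2$, and then $E\le a^2/2$ gives $|U'|\le a$. The first zero thus has $z\ge1$. After it, $P\ge1-a^2-6\sqrt3\,a^4>0$ for $a\le1/2$. In both cases the solution exists for all $z$.

{\it Large $z$.} Here $P=1-U^2+O(1/z)$ and $E\asymp U^2+U'^2$. For $E_\kappa=E+\kappa UU'/z$ we find
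\[
E_\kappa'=-\frac1z\Big[\Big(1-U^2-\frac{\kappa}{1-U^2}\Big)U'^2+\frac{\kappa U^2}{1-U^2}\Big]+O(E/z^2).
\]
The choice $\kappa=(1-a_*^2)^2/2$ shows that $E$ decays like a power of $z$. The choice $\kappa=1/2$ then gives $(\ln zE_{1/2})'=O(E/z+z^{-2})$, which is integrable. Hence $zE=\J(a)[1+O(1/z)]$ with $\J(a)>0$.

The angle $\theta=-\arg(U+iU')$, with $\theta(0)=0$, now obeys
\[
\theta'=1-\frac{\sin2\theta}{2z}+\frac{2\J}z\cos^2\theta\cos2\theta+O(z^{-2}).
\]
Integrating the oscillating terms by parts, we obtain
\begin{equation}\label{tail}
U^2+U'^2=\frac{2\J(a)}{z}\,[1+O(1/z)],\qquad
\theta=z-\frac\pi4+\frac{\J(a)}2\ln z+\delta(a)+O(1/z).
\end{equation}
This defines $\J$ and $\delta$. The estimates are uniform for $V=U/a$, so $\J/a^2$ and $\delta$ are continuous. As $a\to0$, $V$ becomes the Bessel function $J_0$, so $\J/a^2\to1/\pi$ and $\delta\to0$.

{\it The exact solution.} On a fixed interval of $z$, the exact $V$ differs from the layer solution by $O(\lambda^{-2})$. For larger $z$, Eq.~(\ref{small}) shows that it obeys the layer equation with a forcing term $O(\lambda^{-2}z^2)$. Where $|V|+|V'|\le Kz^{-1/2}$, the Jacobian of the layer equation differs from that of $V''=-V$ by $O(1/z)$. Gronwall's inequality therefore bounds the differences in $V$ and $V'$ by $K\lambda^{-2}z^K$.

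We fix $s\in(0,1/2)$ with $s(K+2)<1$ and stop at $z_*=\lambda^s$. The exact solution then satisfies (\ref{tail}) at $z_*$. Since $u=c\ell/2-4\dot f+O(\ell^3+\ell\lambda^{-2})$ and $zUU'$ is bounded, at the corresponding radius $r_*$ we also have
\begin{equation}\label{star}
r_*-1=\frac{c\,z_*^2}{4|\gamma\G_h|}\,[1+O(z_*^{-2})],\qquad u>0,\qquad u^2-N=O(\lambda^{-2}).
\end{equation}

In case (ii) the local existence argument is unchanged, but $U(0)$ is exponentially small in $\lambda$. The Gronwall factor up to $z_*$ is only $e^{Kz_*}$. So at $r_*$ the solution agrees with a test field on the RN background up to exponentially small relative errors, and (\ref{star}) holds again.

\subsection{Test-field solutions}

From here on a prime means $d/dr$. The test-field equation is
\begin{equation}\label{lin}
(\Delta\varphi')'+\gamma r^2\G_0\varphi=0 .
\end{equation}
Let
\[
x=\lambda\sqrt N,\qquad \mu=\Delta k,\qquad \nu=r^2|\G_0|^{1/2}+\lambda^{-1/3}r^{-1}+\lambda^{-1/2}.
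\]
Let $S=0$ in the allowed interval and $S=\lambda|\int_{r_0}^rk\,dr|$ outside it.

We need the standard asymptotics of (\ref{lin}) \cite{Olver}. The Liouville-Green approximation holds where the distance from $1$, $r_0$ and $\infty$, measured by $\lambda\int k\,dr$, is large. Its relative error is of the order of the inverse of that distance. Where the distance is bounded, the rescaled equation converges to one solved by Bessel functions of order $0$ at the horizon, by Airy functions at $r_0$, and by Bessel functions of order $1/4$ at infinity.

The order $1/4$ arises as follows. In the variable $y=\int_r^\infty dr/\Delta$, Eq.~(\ref{lin}) reads $\varphi_{yy}\pm\lambda^2\mu^2\varphi=0$ with $\mu\propto y+O(y^2)$. For $\gamma>0$, the solution vanishing at $y=0$ is approximated by $\sqrt y\,J_{1/4}(\zeta)$, with $\zeta=\lambda\int_r^\infty k\,dr$. It oscillates as $\cos(\zeta-3\pi/8)$.

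Matching these approximations gives three facts for $x\ge1$.

(L1) There is a complex solution $w$, continuous in $\lambda$, with $\Delta\,{\rm Im}(\bar ww')=\lambda$. In the allowed interval, at any fixed distance from $r_0$ and for bounded $r$,
\[
w=\mu^{-1/2}e^{i\lambda\xi}[1+O(1/x)],\qquad \Delta w'=i\lambda\mu^{1/2}e^{i\lambda\xi}[1+O(1/x)].
\]

(L2) The solution ${\rm Re}(e^{i\alpha}w)$ is regular at the horizon for $\alpha=\alpha_-$ and vanishes at infinity for $\alpha=\alpha_+$, where
\[
\alpha_-=-\frac\pi4+o(1),\qquad \alpha_+=\beta-\lambda I+o(1),\qquad
\beta=\begin{cases}3\pi/8&\text{in cases (i), (ii)},\\ \pi/4&\text{in case (iii)}.\end{cases}
\]
On the continuous branch fixed by (L1), $\alpha_++\arg w(\infty)=\pi/2$.

(L3) Write $e^{i\alpha_\pm}w=\varphi_1-i\varphi_2$. We use $\alpha_-$ in the forbidden interval of case (ii), $\alpha_+$ in that of case (iii), and either one in the allowed interval. Then
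\[
|\varphi_{1,2}|\le K(\nu\sqrt N)^{-1/2}e^{\mp S},\qquad |\Delta\varphi_{1,2}'|\le K\lambda(\nu\sqrt N)^{1/2}e^{\mp S}.
\]

\subsection{Backreaction outside the layer}

For $r\ge r_*$ we use $r$ as the independent variable. Put $\Pi=r^2\sqrt N\,\dot\phi$, and define a complex amplitude $C(r)=\rho e^{i\alpha}=e^{i\alpha_\pm}(c_1+ic_2)$ by
\begin{equation}
\phi=\lambda^{-5/2}\,{\rm Re}(Cw),\qquad \Pi=\lambda^{-5/2}\,{\rm Re}(C\Delta w').
\end{equation}
Near the horizon $\mu\simeq cz/(2\lambda)$ and $x\asymp z$. In cases (i) and (iii), Eqs.~(\ref{tail}) and (\ref{star}) give $\lambda\xi(r_*)=z_*+O(1/z_*)$ and
\begin{equation}\label{init}
\rho(r_*)=\rho_0[1+O(1/z_*)],\qquad \rho_0^2=\frac{c\J}{2B_h},\qquad
\alpha(r_*)=-\frac\pi4+\frac\J2\ln z_*+\delta+O(1/z_*).
\end{equation}
In case (ii) the regular test field is $\phi_he^z/\sqrt{2\pi z}$ for large $z$ near the horizon. Comparing this with $\varphi_1\simeq\frac12\mu^{-1/2}e^{-S}$ and using (\ref{amp}), we get at $r_*$
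\begin{equation}\label{init2}
c_1=\rho_0[1+o(1)],\qquad e^{2S}c_2=o(\rho_0),\qquad \rho_0^2=\frac{ca^2}{2\pi B_h}.
\end{equation}

We now estimate the field equations under the assumptions
\begin{equation}\label{boot}
|c_1|<2\rho_0,\qquad e^{2S}|c_2|<2\rho_0,\qquad r|u^2-N|<\lambda^{-2}x^{1/2}.
\end{equation}
Write $\sigma=x^{-3/2}$ and note that $\lambda^s/K\le x\le\lambda$. By (L3),
\begin{equation}\label{sizes}
\gamma^2\phi^2\le\frac{Ke^{-2S}}{x\nu},\qquad
|\gamma|\dot\phi^2\le\frac{K\nu e^{-2S}}{xr^4},\qquad
|\dot f|\le\frac{K}{\lambda xr^2}.
\end{equation}
The last assumption in (\ref{boot}) gives $u^2=N[1+O(\sigma)]$ and $1-u^2=(1-N)[1+O(\sigma)]$. Using $1-q/r^2-N=rN'$ in (\ref{C}) and (\ref{M}), we find
\begin{gather*}
Hu=\tfrac12N'[1+O(\sigma)],\qquad H\dot f=O(x^{-2}),\\
\dot u=\tfrac12N'[1+O(\sigma)]-\frac{4(1-N)}r[1+O(\sigma)]\,\ddot f .
\end{gather*}
Substitution into (\ref{R}) and (\ref{S}) yields
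\begin{equation}\label{Gout}
\G=\G_0-B\ddot f+O(\sigma r^{-6})(1+|\ddot f|).
\end{equation}

The scalar equation also gives $\ddot f=2\gamma\dot\phi^2-2\gamma^2\phi^2\G-(H+2u/r)\dot f$. By (\ref{sizes}), $\gamma^2\phi^2r^{-6}\le K/(x\nu r^6)$, which tends to zero uniformly. We can therefore solve for $\ddot f$, and the system is a regular differential equation wherever (\ref{boot}) holds. The result is
\begin{equation}
\ddot f=T+O(\sigma),\qquad T=2\gamma\dot\phi^2-2\gamma^2\phi^2\G_0,\qquad |T|\le\frac{K\nu e^{-2S}}{xr^4}.
\end{equation}

Next we improve the last bound in (\ref{boot}). For $D=r(N-u^2)-8u\dot f(1-u^2)$, Eq.~(\ref{M}) gives exactly
\[
D'=r^2\dot\phi^2-8(1-u^2)\dot f\dot u/u .
\]
Thus $|D'|\le K\lambda^{-2}N'/N$. Together with (\ref{star}) this implies
\begin{equation}\label{mass}
r|u^2-N|\le K\lambda^{-2}\ln\lambda ,
\end{equation}
which is much smaller than $\lambda^{-2}x^{1/2}$. So the solution continues, and (\ref{boot}) holds, for as long as the bounds on $c_1$ and $c_2$ hold.

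The exact equations for the scalar field are
\[
\phi'=\frac{\sqrt N}u\frac\Pi\Delta,\qquad
\Pi'=\Big(\frac{N'}{2N}-\frac Hu\Big)\Pi-\gamma r^2\frac{\sqrt N}u\,\G\phi .
\]
They have the form $\phi'=\Pi/\Delta+g_1$ and $\Pi'=-\gamma r^2\G_0\phi+g_2$, with
\[
g_1=O(\sigma)\,\Pi/\Delta,\qquad
g_2=\gamma r^2BT\phi+O(\lambda^2\sigma r^{-4})\,\phi+O(\sigma N'/N)\,\Pi .
\]
Variation of constants gives
\begin{equation}\label{voc}
C'=-i\lambda^{3/2}(\bar wg_2-\Delta\bar w'g_1).
\end{equation}
Using (L3) once more, we obtain
\begin{equation}\label{key}
|c_1'|+e^{2S}|c_2'|\le K\rho_0\Omega,\qquad \Omega=\omega+\frac{e^{-2S}}{Nr^8},\qquad
\omega=\frac{\lambda\sigma}{\sqrt N}\Big(\frac\nu{r^2}+\frac1{\nu r^4}\Big)+\frac{\sigma N'}N .
\end{equation}
The second term of $\Omega$ comes from $T$, and $\omega$ collects the remainders. Near the horizon $\omega\,dr=O(x^{-3/2})\,dx$. Away from it $\lambda\sigma=O(\lambda^{-1/2})$, while $1/\nu$ is integrable at $r_0$ and is $O(r)$ at infinity. Hence
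\begin{equation}\label{om}
\int_{r_*}^\infty\omega\,dr=O(z_*^{-1/2}).
\end{equation}

\subsection{The accumulated phase}

Fix a small $\epsilon>0$. Choose $r_1$ in the allowed interval, independent of $\lambda$ and so close to $r_+$ that $K\int_{r_1}^\infty\Omega\,dr\le\epsilon$ for large $\lambda$, with $K$ as in (\ref{key}). This is possible in case (iii) because $e^{-2S}\to0$ for $r>r_0$.

Consider cases (i) and (iii) on $[r_*,r_1]$, and put $\theta=\alpha+\lambda\xi$. By (L1),
\[
\gamma r^2T=-\frac{2\lambda\mu\rho^2}{\Delta}\,[\cos2\theta+O(1/x)].
\]
As long as $\rho_0/2<\rho<2\rho_0$, Eq.~(\ref{voc}) becomes
\begin{equation}\label{avg}
(\ln C)'=\frac{iB\rho^2}{2\Delta}\big(1+2\cos2\theta+e^{-4i\theta}\big)+O\Big(\omega+\frac1{xN}\Big).
\end{equation}
We integrate the oscillating terms by parts, using
\[
e^{ij\theta}=\frac{(e^{ij\theta})'-ij\alpha'e^{ij\theta}}{ij\lambda k}.
\]
The factor $B/(\lambda k\Delta)$ is $O(1/x)$ and has total variation $O(1/z_*)$. Also $|C'/C|=O(\omega+1/N)$ and $\int dr/(xN)=O(1/z_*)$. The oscillating terms therefore contribute $O(1/z_*)$.

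The remaining main term in (\ref{avg}) is imaginary. So $\rho=\rho_0[1+O(z_*^{-1/2})]$ on the whole interval, which confirms (\ref{boot}) there. Moreover,
\[
\alpha(r_1)-\alpha(r_*)=\frac{\rho_0^2}2\int_{r_*}^{r_1}\frac B\Delta\,dr+O(z_*^{-1/2}\ln\lambda),
\]
and the error tends to zero because $z_*=\lambda^s$. The integral diverges logarithmically at the horizon. By (\ref{star}) and (\ref{init}), its dependence on $z_*$ cancels that of $\alpha(r_*)$. We obtain
\begin{equation}\label{total}
\alpha(r_1)-\alpha_+=\Psi(\lambda,a)-\frac\pi4-\beta+O(\epsilon),
\end{equation}
where, in cases (i) and (iii),
\begin{equation}\label{Psi1}
\Psi=I\lambda+\frac{\J(a)}4\Big[\ln\frac{4|\gamma\G_h|}c+L\Big]+\delta(a),\qquad
L=\lim_{y\to0^+}\Big[\frac c{B_h}\int_{1+y}^{r_+}\frac B\Delta\,dr+\ln y\Big].
\end{equation}

In case (ii) we first integrate (\ref{key}) over $[r_*,r_0+\epsilon]$. There $\int\Omega\,dr=O(\epsilon)$ for large $\lambda$, and $e^{-2S}$ is nondecreasing. By (\ref{init2}), $c_1=\rho_0[1+O(\epsilon)]$ and $e^{2S}c_2=O(\epsilon\rho_0)$ throughout, so (\ref{boot}) holds. On $[r_0+\epsilon,r_1]$ we apply (\ref{avg}) as before. This gives $\rho(r_1)=\rho_0[1+O(\epsilon)]$ and Eq.~(\ref{total}), now with
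\begin{equation}\label{Psi2}
\Psi=I\lambda+\frac{a^2}{4\pi}L,\qquad L=\frac c{B_h}\int_{r_0}^\infty\frac B\Delta\,dr>0 .
\end{equation}

\subsection{The condition at infinity}\label{shoot}

For $r\ge r_1$ we define $c_1$ and $c_2$ using $\alpha_+$. Let $\Phi_n=\Psi-\pi/4-\beta-(n-1)\pi$. Take any continuous path in the $(\lambda,a)$ plane, with $\lambda$ large and $0<a\le a_*$, on which $\Phi_n$ runs from $-K_1\epsilon$ to $K_1\epsilon$ and stays between these values. We show that the path contains a hairy black hole with $n-1$ nodes, provided that the constant $K_1$ is large enough and $K_1\epsilon$ is small.

Define
\[
\tau(r)=2K\rho_0\int_r^\infty e^{-2S}\Omega\,dr .
\]
Since $S$ is nondecreasing here, $e^{2S}\tau\le2\epsilon\rho_0$. Let $\Lambda_\pm$ be the set of points of the path whose solution obeys (\ref{boot}) up to some $r\ge r_1$ at which $\pm(-1)^{n-1}c_2>\tau$.

Both sets are open, by continuous dependence on parameters. They are disjoint, because (\ref{key}) shows that $c_2-\tau$ and $-c_2-\tau$ both increase while (\ref{boot}) holds. By (\ref{total}), each set contains one end of the path. The path is connected, so it has a point in neither set.

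At that point $|c_2|\le\tau$ and $|c_1|\le\rho_0[1+O(\epsilon)]$ for as long as (\ref{boot}) holds. Hence (\ref{boot}) never fails, the solution extends to infinity, and $c_2\to0$. This means that $\phi(\infty)=0$. The function $D$ and the integral $\int H\,d\ell=\int(H/u)\,dr$ converge at infinity, so the metric is asymptotically flat.

To count nodes, note that $\phi$ is a positive multiple of $\cos\vartheta$, where $\vartheta=\alpha+\arg w$. At a zero of $\phi$ we have $\vartheta'=(\sqrt N/u)(\arg w)'>0$. So $\vartheta$ crosses odd multiples of $\pi/2$ only upward. The same is true of the layer angle in (\ref{tail}), which starts at $0$ and which $\vartheta$ continues at $r_*$. In case (ii), $\phi>0$ in the layer and $|\vartheta(r_*)|<\pi/2$.

At infinity $\alpha=\alpha_++(n-1)\pi$, so $\vartheta=(n-\frac12)\pi$ by (L2). This value is approached from below, since $\phi\simeq-\Pi(\infty)/r$ with $\Pi(\infty)\neq0$. The field therefore has exactly $n-1$ nodes.

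For $\gamma>0$ there is a converse. Then $S=0$ for $r\ge r_1$, so (\ref{key}) keeps (\ref{boot}) valid to infinity for every $(\lambda,a)$, and $\alpha(\infty)=\alpha(r_1)+O(\epsilon)$. A solution with $\phi(\infty)=0$ and $n-1$ nodes must therefore have $\Phi_n=O(\epsilon)$.

\subsection{Quantization conditions}\label{results}

Since $\epsilon$ was arbitrary, paths of constant $a$ give the main result.

{\bf Theorem.} {\it Let $0\le Q<\sqrt2$, $Q\neq\tilde Q$, and let $a_*$ be admissible. For all sufficiently large $n$ and every $0<a\le a_*$, Eqs.~(\ref{C})--(\ref{S}) have a hairy black hole with $r_h=1$, charge $Q$, amplitude $a$ and exactly $n-1$ nodes. Its coupling $\gamma=\gamma_n(a)$ obeys, in cases (i), (ii) and (iii) respectively,}
\begin{align}
I\sqrt{\gamma}+\frac{\J(a)}4\Big[\ln\frac{4\gamma\G_h}c+L\Big]+\delta(a)&=\Big(n-\frac38\Big)\pi+o(1),\label{Q1}\\
I\sqrt{\gamma}+\frac{a^2}{4\pi}L&=\Big(n-\frac38\Big)\pi+o(1),\label{Q2}\\
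I\sqrt{-\gamma}+\frac{\J(a)}4\Big[\ln\frac{4\gamma\G_h}c+L\Big]+\delta(a)&=\Big(n-\frac12\Big)\pi+o(1).\label{Q3}
\end{align}
{\it The errors are uniform in $a$. The functions $\J>0$ and $\delta$ are defined by (\ref{layer}) and (\ref{tail}), and $L$ by (\ref{Psi1}) or (\ref{Psi2}). For large $\gamma>0$, every hairy black hole on the horizon branch (\ref{root}) with amplitude at most $a_*$ and $n-1$ nodes obeys (\ref{Q1}) or (\ref{Q2}).}

By (L2), the same formulas with $a=0$ give the test-field eigenvalues $\gamma_n(0)$. Equation (\ref{Q3}) then agrees with \cite{Jiang}. For $\gamma>0$ the phase $n-1/4$ used in \cite{Hod,Jiang} must be replaced by $n-3/8$. This does not affect the spacing found in those papers.

The theorem has three consequences. First, that spacing holds for the backreacting black holes at every admissible amplitude:
\begin{equation}
\sqrt{|\gamma_{n+1}(a)|}-\sqrt{|\gamma_n(a)|}\longrightarrow\frac\pi I .
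\end{equation}

Second, backreaction lowers $|\gamma_n|$ at large $n$ in all three cases:
\begin{equation}\label{width}
\sqrt{|\gamma_n(0)|}-\sqrt{|\gamma_n(a)|}=
\begin{cases}\dfrac{\J(a)}{2I}\ln n+O(1)&\text{in cases (i), (iii)},\\[2mm]
\dfrac{a^2L}{4\pi I}+o(1)&\text{in case (ii)}.\end{cases}
\end{equation}
Applying Sec.~\ref{shoot} to paths of constant $\lambda$ shows that every value of $\lambda$ between these two levels, apart from margins $o(1)$, carries a hairy black hole with $n-1$ nodes. The width of the $n$th band therefore grows at least like $\ln n$ in cases (i) and (iii). It also tends to infinity in case (ii), because $a$ is arbitrary there.

Third, the bands overlap. At fixed $\lambda$, as the amplitude runs from $0$ to $a$, the function $\Psi$ sweeps an interval of length at least $\Psi(\lambda,a)-I\lambda$. Each quantized value inside that interval, at a fixed distance from its ends, gives a black hole. Different values give different numbers of nodes. The number $\mathcal N$ of distinct hairy black holes with the same $r_h$, $Q$ and $\gamma$ thus satisfies
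\begin{equation}\label{count}
\mathcal N\ge\frac{\J(a)}{4\pi}\ln|\gamma|-O(1)\quad\text{in cases (i), (iii)},\qquad
\mathcal N\to\infty\quad\text{in case (ii)}.
\end{equation}
In particular, {\it hairy black holes exist for every sufficiently large $|\gamma|$ of an allowed sign}.

\section{Analytical results versus numerical data}\label{data}

The numerical values in this section are taken from the literature. They are not used in the proof.

We first check the test-field phase. Reference~\cite{Jiang} tabulates the ratio $R_n$ of its analytic value of $\sqrt{\gamma_n}$ to the numerical one. For $\gamma>0$, our result predicts $R_n=(n-\frac14)/(n-\frac38)+o(1/n)$ at every noncritical charge. Table~\ref{t1} shows that this accounts for the residual discrepancy reported there.

\begin{table}[h]
\caption{The ratios $R_n$ of Ref.~\cite{Jiang} for $\gamma>0$, and their predicted values.}\label{t1}
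\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&2&3&4&17&20\\ \hline
$Q=0$&1.0781&1.0483&1.0350&1.0076&1.0064\\ \hline
$Q=0.5$&1.0711&1.0455&1.0334&1.0075&1.0063\\ \hline
$Q=1.2$&1.0709&1.0454&1.0333&1.0075&1.0063\\ \hline
$(n-\frac14)/(n-\frac38)$&1.0769&1.0476&1.0345&1.0075&1.0064\\ \hline
\end{tabular}
\end{table}

Next we estimate the band widths for $Q=0$. Here $I=8/\sqrt3$, $B=96/r^6$, $L=-49/20$ and $a_c^2=1/2$. We approximate $\J$ and $\delta$ by first-order perturbation theory in $a^2$. To cubic order, Eq.~(\ref{layer}) is $(zU_z)_z+zU=U(zUU_z)_z$. This shifts the phase of $aJ_0(z)$ by
\[
\pi a^2\int_0^z zJ_0^2J_1^2\,dz=\frac{a^2}{2\pi}(\ln z+\gamma_E+2\ln2)+o(1),
\]
where $\gamma_E$ is Euler's constant. The integral follows from $(zJ_0^3J_1)_z=zJ_0^4-3zJ_0^2J_1^2$ and the known limit \cite{BSWZ}
\[
\int_0^\infty zJ_0(yz)J_0^4(z)\,dz=\frac3{2\pi^2}\ln\frac8y+o(1),\qquad y\to0 .
\]
Thus $\J\simeq a^2/\pi$ and $\delta\simeq a^2(\gamma_E+2\ln2)/(2\pi)$. Extrapolating to $a=a_c$ gives
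\begin{equation}\label{W}
W_n\equiv I\Big[\sqrt{\gamma_n(0)}-\sqrt{\gamma_n(a_c)}\Big]\approx\frac1{8\pi}\Big[\ln\big(768\,\gamma_n(a_c)\big)+2\gamma_E-\frac{49}{20}\Big].
\end{equation}
This extrapolation is an estimate and is not part of the theorem.

Reference~\cite{Silva} gives the first three bands in terms of $\bar\eta=4\gamma/M^2$, where $M$ is the mass. By (\ref{mass}), $\sqrt{\bar\eta}=4\sqrt\gamma+o(1)$, so we identify $\bar\eta$ with $16\gamma$. Table~\ref{t2} compares the measured widths with (\ref{W}), which has no free parameter.

\begin{table}[h]
\caption{Widths of the first three bands for $Q=0$.}\label{t2}
\begin{tabular}{|c|c|c|c|}
\hline
$n$&1&2&3\\ \hline
band in $\bar\eta$ \cite{Silva}&$[2.53,\,2.89]$&$[17.86,\,19.50]$&$[47.90,\,50.92]$\\ \hline
$W_n$ from the data&0.126&0.219&0.248\\ \hline
$W_n$ from Eq.~(\ref{W})&0.139&0.217&0.256\\ \hline
\end{tabular}
\end{table}

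The estimate reproduces both the size and the slow growth of the widths. Agreement this close should not be expected in general at low $n$, where the $o(1)$ terms matter. For example, at fixed $r_h$ instead of fixed $M$, the data of \cite{BH} give $W_1\approx0.04$.

Neighboring bands meet when $W_n$ reaches $\pi$. According to (\ref{W}) this happens only at roughly $n\sim10^{16}$ for $Q=0$, which explains why the computed bands are well separated.

\section{Conclusion}\label{end}

Earlier analytic work described the test-field edge of each scalarization band. We have constructed the highly excited hairy black holes inside the bands, with full backreaction, and derived their quantization conditions (\ref{Q1})--(\ref{Q3}). The spacing $\pi/I$ of Hod and Jiang holds at every admissible amplitude. The levels themselves are displaced according to (\ref{width}), so the picture of separated bands fails at large $n$. Beyond a finite coupling there are no gaps, and the number of coexisting hairy black holes grows without bound.

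Several points remain open. Our estimates are not uniform as $a\to a_c$, and in case (iii) they cover only $a\le1/2$, so (\ref{width}) bounds the full width of a band only from below. We have not determined the growth rate of the width in case (ii), proved uniqueness at given $n$ and $a$, or treated the critical and extremal charges. Our results also concern existence only: the low-lying uncharged solutions of this model are known numerically to be radially unstable \cite{BS,MI}.

\begin{thebibliography}{99}
\bibitem{LIGO} B. P. Abbott {\it et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).
\bibitem{nohair} J. D. Bekenstein, Phys. Rev. D {\bf 5}, 1239 (1972); C. A. R. Herdeiro and E. Radu, Int. J. Mod. Phys. D {\bf 24}, 1542014 (2015).
\bibitem{DY} D. D. Doneva and S. S. Yazadjiev, Phys. Rev. Lett. {\bf 120}, 131103 (2018).
\bibitem{Silva} H. O. Silva, J. Sakstein, L. Gualtieri, T. P. Sotiriou and E. Berti, Phys. Rev. Lett. {\bf 120}, 131104 (2018), arXiv:1711.02080.
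\bibitem{ABK} G. Antoniou, A. Bakopoulos and P. Kanti, Phys. Rev. Lett. {\bf 120}, 131102 (2018).
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Phys. Rev. Lett. {\bf 70}, 2220 (1993).
\bibitem{BH} Y. Brihaye and B. Hartmann, Phys. Lett. B {\bf 792}, 244 (2019), arXiv:1902.05760.
\bibitem{Hod} S. Hod, Phys. Rev. D {\bf 100}, 064039 (2019), arXiv:1912.07630.
\bibitem{Jiang} S. Jiang, arXiv:2011.03998.
\bibitem{massive} Y. Peng, arXiv:2004.12566; S. Hod, arXiv:2101.02219 and arXiv:2201.03503.
\bibitem{Hod23} S. Hod, arXiv:2303.16926.
\bibitem{MI} M. Minamitsuji and T. Ikeda, Phys. Rev. D {\bf 99}, 044017 (2019), arXiv:1812.03551.
\bibitem{Parida} S. Parida, arXiv:2610.03779.
\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Chaps. 6, 11 and 12.
\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky, {\it Asymptotic Methods in the Theory of Non-Linear Oscillations} (Gordon and Breach, 1961).
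\bibitem{Hartman} P. Hartman, {\it Ordinary Differential Equations} (Wiley, 1964), Chap. X.
\bibitem{AS} M. J. Ablowitz and H. Segur, Stud. Appl. Math. {\bf 57}, 13 (1977).
\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, {\it From Gauss to Painlev\'e} (Vieweg, 1991), Chap. 4.
\bibitem{BSWZ} J. M. Borwein, A. Straub, J. Wan and W. Zudilin, Canad. J. Math. {\bf 64}, 961 (2012).
\bibitem{BS} J. L. Bl\'azquez-Salcedo, D. D. Doneva, J. Kunz and S. S. Yazadjiev, Phys. Rev. D {\bf 98}, 084011 (2018).
\end{thebibliography}

\end{document}
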